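\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title[Nuclearity without time-frequency analysis]{Nuclearity of rapidly decreasing ultradifferentiable functions without time-frequency analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boiti, Jornet, Oliaro and Schindl that the space $\Sch_\omega(\R^d)$ is nuclear for every weight function $\omega$. It consists of the fundamental theorem of calculus and Pietsch's integral criterion, and it works for every continuous increasing $\omega\geq0$ with $\log t=O(\omega(t))$. From the same criterion we also obtain their characterization, by Komatsu's condition $(M2)'$, of the nuclearity of $\Sch_{(M_p)}(\R^d)$ with $L^2$~norms.
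\end{abstract}

\maketitle

\section{Introduction}

To represent operators on a space of test functions by kernels, one usually begins by checking that the space is nuclear. For Bj\"orck's space $\Sch_\omega(\R^d)$ \cite{Bj}, this was done in \cite{BJO} under an additional growth condition on $\omega$. Boiti, Jornet, Oliaro and Schindl \cite[Theorem~3.3]{BJOS} then proved it for all weight functions. They construct a Gabor frame with window and dual window in $\Sch_\omega(\R^d)$, estimate its analysis and synthesis operators, and so embed $\Sch_\omega(\R^d)$ in a nuclear K\"othe space.

Debrouwere, Neyt and Vindas \cite{DNV1} found a shorter proof, which uses only conditions $(\alpha)$ and $(\gamma)$ of Definition~\ref{defomega}. They estimate the short-time Fourier transform and its adjoint, and use the reconstruction formula to embed $\Sch_\omega(\R^d)$ in a weighted space of smooth functions on $\R^{2d}$. The nuclearity of that space is a separate theorem. Neyt and Vindas \cite[Theorem~3.2]{NV} use the same transform to compare weighted $L^1$ and $L^\infty$ norms, and conclude with Grothendieck's summability criterion. An approach through weight matrices is given in \cite{DNV2}. These papers also cover the Roumieu case and more general weights, which are not considered here.

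The purpose of this note is to show that no transform to phase space is needed. Each defining seminorm of $\Sch_\omega(\R^d)$ involves either $u$ or $\hat u$, so the two functions can be treated separately. For either one, integration from $x$ to infinity, in the direction in which the weight increases, gives
\[
\sup_{x\in\R^d}e^{\lambda\omega(x)}|f(x)|\leq\int_{\R^d}e^{\lambda\omega(y)}|\partial_1\cdots\partial_d f(y)|\,dy .
\]
The right-hand side is an integral of point evaluations, which is what Pietsch's criterion asks for. The whole proof is Lemma~\ref{orthant} and the paragraph following Theorem~\ref{main}. It needs no window, no reconstruction formula and no auxiliary nuclear space, and even the doubling condition $(\alpha)$ goes unused.

The technique is classical. Bounding suprema by integrals of derivatives, with the help of monotone weights, goes back to the study of the spaces $K\{M_p\}$ by Gel'fand, Shilov and Vilenkin \cite{GS}, \cite[Ch.~I, \S3.6]{GV}. Nakamura \cite{Na} applied Pietsch's criterion to those spaces; see \cite{Kr} for further history. Our contribution is the observation that this technique, applied once to $u$ and once to $\hat u$, settles the case of $\Sch_\omega(\R^d)$.

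We also reprove the second result of \cite{BJOS}, Theorem~4.3 there, which characterizes the nuclearity of $\Sch_{(M_p)}(\R^d)$; for a generalization see \cite[Theorem~1.1]{DNV2}. The original proof combines Langenbruch's Hermite expansions \cite{L} with a theorem of Petzsche \cite{P}. We keep the Hermite functions, but use only their elementary properties.

Section~\ref{sec2} contains the definitions and the estimate above, and Section~\ref{sec3} the proof of the main theorem. Section~\ref{sec4} deals with $\Sch_{(M_p)}(\R^d)$.

\section{Weighted estimates in $\Sch_\omega(\R^d)$}
\label{sec2}

The weights considered in \cite{BJOS} are the following.

\begin{Def}
\label{defomega}
A continuous increasing function $\omega:[0,+\infty)\to[0,+\infty)$ is called a \emph{weight function} if
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\leq L(\omega(t)+1)$ for some $L\geq1$ and all $t\geq0$;
\item[$(\beta)$] $\omega(t)=o(t)$ as $t\to+\infty$;
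\item[$(\gamma)$] $\omega(t)\geq a+b\log(1+t)$ for some $a\in\R$, $b>0$ and all $t\geq0$;
\item[$(\delta)$] $t\mapsto\omega(e^t)$ is convex.
\end{itemize}
\end{Def}

From now on, $\omega:[0,+\infty)\to[0,+\infty)$ is only assumed to be continuous and increasing (not necessarily strictly) and to satisfy $(\gamma)$. We write $\omega(x)=\omega(|x|)$ for $x\in\R^d$. By $(\gamma)$,
\begin{equation}
\label{kappa}
\int_{\R^d}e^{-\kappa\omega(y)}\,dy<+\infty\qquad\text{for }\kappa:=(d+1)/b.
\end{equation}
Let $\hat u(\xi)=\int_{\R^d}u(x)e^{-i\langle x,\xi\rangle}dx$, and for $\lambda>0$ and $\alpha\in\N_0^d$ put
\[
p_{\lambda,\alpha}(f):=\sup_{x\in\R^d}e^{\lambda\omega(x)}|\partial^\alpha f(x)|.
\]

\begin{Def}[{\cite{Bj}, \cite[Definition~2.2]{BJOS}}]
\label{defS}
$\Sch_\omega(\R^d)$ is the Fr\'echet space of those $u\in L^1(\R^d)$ for which $u$ and $\hat u$ are smooth and the norms
\[
\|u\|_n:=\max_{|\alpha|\leq n}\max\{p_{n,\alpha}(u),\,p_{n,\alpha}(\hat u)\},\qquad n\in\N,
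\]
are all finite.
\end{Def}

We denote by $e_1,\dots,e_d$ the coordinate vectors and set $\one=(1,\dots,1)$.

\begin{Lemma}
\label{orthant}
Let $u\in\Sch_\omega(\R^d)$ and $f\in\{u,\hat u\}$. For all $\lambda>0$ and $\alpha\in\N_0^d$,
\[
p_{\lambda,\alpha}(f)\leq\int_{\R^d}e^{\lambda\omega(y)}|\partial^{\alpha+\one}f(y)|\,dy .
\]
\end{Lemma}

\begin{proof}
Given $x\in\R^d$, let $Q=I_1\times\dots\times I_d$, where $I_j=[x_j,+\infty)$ if $x_j\geq0$ and $I_j=(-\infty,x_j]$ if $x_j<0$. By $(\gamma)$, all derivatives of $f$ decrease rapidly. Integrating in one variable after another, we get
\[
\partial^\alpha f(x)=\pm\int_Q\partial^{\alpha+\one}f(y)\,dy .
\]
Every $y\in Q$ satisfies $|y|\geq|x|$, and hence $e^{\lambda\omega(x)}\leq e^{\lambda\omega(y)}$. The estimate follows.
\end{proof}

The space $\Sch_\omega(\R^d)$ has several other descriptions \cite[Theorem~2.3]{BJOS}. The choice among them does not affect the topology: by the closed graph theorem, any two Fr\'echet topologies on $\Sch_\omega(\R^d)$ that are finer than the $L^2$ topology coincide. In \cite{DNV1,NV} the space is defined without derivatives. The equivalence of the two definitions is known for weight functions \cite{CKL,DNV1}, and it is not used in Section~\ref{sec3}. We include a proof, by the argument of Landau's inequality, so that our result is self-contained for either definition.

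\begin{Prop}
\label{noder}
A continuous function $u\in L^1(\R^d)$ belongs to $\Sch_\omega(\R^d)$ if and only if $r_\lambda(u):=p_{\lambda,0}(u)+p_{\lambda,0}(\hat u)$ is finite for all $\lambda>0$. The norms $r_\lambda$ define the topology of $\Sch_\omega(\R^d)$.
\end{Prop}

\begin{proof}
Clearly $r_\lambda(u)\leq2\|u\|_n$ for $n\geq\lambda$. Conversely, let all $r_\lambda(u)$ be finite and let $f\in\{u,\hat u\}$. By $(\gamma)$ we may differentiate the Fourier integral and the inversion formula, so $f$ is smooth and $\|\partial^\beta f\|_\infty\leq C_\beta\, r_{\kappa+|\beta|/b}(u)$ for all $\beta$. Given $x$ and $j$, take $s=\pm e^{-\lambda\omega(x)}$ with $sx_j\geq0$, so that $|x+se_j|\geq|x|$. Taylor's formula gives
\[
|s\,\partial^{\alpha+e_j}f(x)|\leq|\partial^\alpha f(x+se_j)|+|\partial^\alpha f(x)|+\tfrac12s^2\|\partial^{\alpha+2e_j}f\|_\infty .
\]
Dividing by $s^2$, we obtain $p_{\lambda,\alpha+e_j}(f)\leq2p_{2\lambda,\alpha}(f)+\frac12\|\partial^{\alpha+2e_j}f\|_\infty$. By induction on $|\alpha|$, each $p_{\lambda,\alpha}(f)$ is at most $Cr_{\lambda'}(u)$, with $C$ and $\lambda'$ independent of $u$.
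\end{proof}

\section{Nuclearity of $\Sch_\omega(\R^d)$}
\label{sec3}

We use the following standard characterization of nuclear spaces.

\begin{Th}[{Pietsch \cite[Proposition~4.1.5]{Pi}}]
\label{pietsch}
Let the topology of a locally convex space $E$ be given by an increasing sequence of norms $\|\cdot\|_n$. Let $B_m$ be the weak$^*$ compact set of linear forms $\ell$ with $|\ell(u)|\leq\|u\|_m$ for all $u\in E$. Then $E$ is nuclear if and only if for every $n$ there are $m$ and a finite positive Radon measure $\mu$ on $B_m$ such that
\begin{equation}
\label{crit}
\|u\|_n\leq\int_{B_m}|\ell(u)|\,d\mu(\ell),\qquad u\in E.
\end{equation}
\end{Th}

\begin{Th}
\label{main}
Let $\omega:[0,+\infty)\to[0,+\infty)$ be continuous and increasing and satisfy $(\gamma)$. Then $\Sch_\omega(\R^d)$ is nuclear. In particular, this holds for every weight function.
\end{Th}

\begin{proof}
Fix $n$ and an integer $m\geq n+\max\{d,\kappa\}$. For $|\alpha|\leq n$ and $y\in\R^d$, the linear forms
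\[
\ell_{\alpha,y}(u):=e^{m\omega(y)}\partial^{\alpha+\one}u(y),\qquad
\ell'_{\alpha,y}(u):=e^{m\omega(y)}\partial^{\alpha+\one}\hat u(y)
\]
belong to $B_m$ and depend weak$^*$ continuously on $y$. Since $e^{n\omega}\leq e^{m\omega}e^{-\kappa\omega}$, Lemma~\ref{orthant} gives
\[
\|u\|_n\leq\sum_{|\alpha|\leq n}\int_{\R^d}\bigl(|\ell_{\alpha,y}(u)|+|\ell'_{\alpha,y}(u)|\bigr)\,e^{-\kappa\omega(y)}\,dy .
\]
The measure $e^{-\kappa\omega(y)}dy$ is finite by \eqref{kappa}. Let $\mu$ be the sum of its images under the finitely many continuous maps $y\mapsto\ell_{\alpha,y}$ and $y\mapsto\ell'_{\alpha,y}$. Then $\mu$ is a finite Radon measure on $B_m$, and the last inequality is \eqref{crit}.
\end{proof}

\section{Nuclearity of $\Sch_{(M_p)}(\R^d)$ with $L^2$ norms}
\label{sec4}

For a sequence $(M_p)_{p\in\N_0}$ of positive numbers, $\Sch_{(M_p)}(\R^d)$ consists of the smooth functions $f$ for which the norms
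\[
q_j(f):=\sup_{\alpha,\beta\in\N_0^d}\frac{j^{|\alpha+\beta|}}{M_{|\alpha+\beta|}}\|x^\alpha\partial^\beta f\|_{L^2},\qquad j\in\N,
\]
are finite. These are Schwartz functions, by Sobolev's inequality. We recall two conditions of Komatsu \cite{K}:
\begin{itemize}
\item[$(M1)$] $M_p^2\leq M_{p-1}M_{p+1}$ for all $p\in\N$;
\item[$(M2)'$] $M_{p+1}\leq AH^pM_p$ for some $A,H\geq1$ and all $p\in\N_0$.
\end{itemize}
Theorem~4.3 of \cite{BJOS} assumes $(M1)$, $M_p^{1/p}\to+\infty$, and Langenbruch's condition: for some $H>0$ and every $C>0$ there is $B>0$ with $s^{s/2}M_p\leq BC^sH^{s+p}M_{s+p}$ for all $s,p\in\N_0$. Of the last condition we need only the case $p=0$, namely
\begin{equation}
\label{growth}
\sup_{n\in\N_0}\frac{R^nn^{n/2}}{M_n}<+\infty\qquad\text{for every }R>0.
\end{equation}
Under \eqref{growth}, the function $w(t):=\sup_{p\in\N_0}t^p/M_p$ is finite and increasing on $[0,+\infty)$, and $w\geq1/M_0$.

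The Hermite functions $h_\gamma$, $\gamma\in\N_0^d$, form an orthonormal basis of $L^2(\R^d)$. They satisfy $(|x|^2-\Delta)h_\gamma=(2|\gamma|+d)h_\gamma$ and
\begin{equation}
\label{ladder}
\begin{aligned}
\sqrt2\,x_ih_\gamma&=\sqrt{\gamma_i}\,h_{\gamma-e_i}+\sqrt{\gamma_i+1}\,h_{\gamma+e_i},\\
\sqrt2\,\partial_ih_\gamma&=\sqrt{\gamma_i}\,h_{\gamma-e_i}-\sqrt{\gamma_i+1}\,h_{\gamma+e_i}.
\end{aligned}
\end{equation}
Let $W_N$ be the span of the $h_\gamma$ with $|\gamma|\leq N$. The next estimates are of the kind used in \cite{L}.

\begin{Lemma}
\label{hermite}
Assume \eqref{growth}. For each $m\in\N$ there is $C_m>0$ such that
\[
q_m(f)\leq C_m\,w(2m\sqrt N)\,\|f\|_{L^2},\qquad f\in W_N,\ N\in\N.
\]
Moreover, $q_2(h_{ke_1})\geq w(\sqrt k)$ for all $k\in\N$.
\end{Lemma}

\begin{proof}
By \eqref{ladder}, $x_i$ and $\partial_i$ map $W_N$ to $W_{N+1}$ with $L^2$ operator norm at most $\sqrt{2(N+1)}$. So, for $f\in W_N$ and $n=|\alpha+\beta|$,
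\[
\|x^\alpha\partial^\beta f\|_{L^2}\leq(2(N+n))^{n/2}\|f\|_{L^2}\leq2^n\max\{N,n\}^{n/2}\|f\|_{L^2}.
\]
The first estimate now follows from \eqref{growth} with $R=2m$ and from $w\geq1/M_0$. Next, the coefficient of $h_{(k+p)e_1}$ in $x_1^ph_{ke_1}$ is $2^{-p/2}\sqrt{(k+1)\cdots(k+p)}\geq(k/2)^{p/2}$. Hence $q_2(h_{ke_1})\geq k^{p/2}/M_p$ for every $p$.
\end{proof}

\begin{Th}
\label{thMp}
Assume $(M1)$ and \eqref{growth}. Then $\Sch_{(M_p)}(\R^d)$ is nuclear if and only if $(M_p)_p$ satisfies $(M2)'$.
\end{Th}

\begin{proof}
Suppose that the space is nuclear, and take $m$ and $\mu$ as in \eqref{crit} for the norm $q_2$. Let $t\geq1$ and $N=\lceil t^2\rceil\leq2t^2$, and let $k$ range over $N<k\leq2N$. Given $\ell\in B_m$, choose numbers $\varepsilon_k$ of modulus one with $\varepsilon_k\ell(h_{ke_1})\geq0$. By Lemma~\ref{hermite} and orthonormality,
\[
\sum_k|\ell(h_{ke_1})|=\ell\Bigl(\sum_k\varepsilon_kh_{ke_1}\Bigr)\leq C_m\,w(4mt)\sqrt N .
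\]
Integrating over $B_m$ and using the lower bound in the lemma, we get
\[
Nw(t)\leq\sum_kq_2(h_{ke_1})\leq\mu(B_m)\,C_m\,w(4mt)\sqrt N .
\]
Thus $t\,w(t)\leq Cw(4mt)$ for some $C\geq1$ and all $t\geq1$, and trivially also for $0<t<1$. We pass to $(M2)'$ in the usual way (cf.\ \cite{K,BJO}). For $s=M_{p+1}/M_p$, condition $(M1)$ gives $w(s)=s^p/M_p$. Taking $t=s/(4m)$, we find $t^{p+1}/M_p\leq t\,w(t)\leq Cs^p/M_p$. This says that $M_{p+1}/M_p\leq C(4m)^{p+1}$, which is $(M2)'$.

Conversely, assume $(M2)'$. Put $P=(|x|^2-\Delta)^{d+1}$ and $D=2d+2$, and write $n=|\alpha+\beta|$. By Leibniz' rule, $Px^\alpha\partial^\beta$ is a linear combination of operators $x^{\alpha'}\partial^{\beta'}$ with $n-D\leq|\alpha'+\beta'|\leq n+D$, and the moduli of the coefficients have sum $O((1+n)^D)$. For $k\geq0$ with $|k-n|\leq D$ we have $M_k=O(H^{Dn}M_n)$. This follows from $(M2)'$ if $k\geq n$, and from $M_{p+1}/M_p\geq M_1/M_0$ if $k<n$. Hence there are $C,K>0$, independent of $m,\alpha,\beta,f$, such that
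\[
\|Px^\alpha\partial^\beta f\|_{L^2}\leq Cm^D(K/m)^nM_n\,q_m(f).
\]
Given $j$, fix an integer $m>jK$ and set $\ell_{\alpha\beta\gamma}(f):=j^nM_n^{-1}\langle x^\alpha\partial^\beta f,h_\gamma\rangle_{L^2}$. Since $P$ is symmetric and $Ph_\gamma=(2|\gamma|+d)^{d+1}h_\gamma$,
\[
|\ell_{\alpha\beta\gamma}(f)|\leq c_{\alpha\beta\gamma}\,q_m(f),\qquad
c_{\alpha\beta\gamma}:=Cm^D(jK/m)^{n}(2|\gamma|+d)^{-d-1},
\]
and $\sum_{\alpha,\beta,\gamma}c_{\alpha\beta\gamma}<+\infty$. By Parseval's identity, $q_j(f)\leq\sum_{\alpha,\beta,\gamma}|\ell_{\alpha\beta\gamma}(f)|$. This is \eqref{crit} for the measure that places the mass $c_{\alpha\beta\gamma}$ at the point $\ell_{\alpha\beta\gamma}/c_{\alpha\beta\gamma}\in B_m$, for each $\alpha,\beta,\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bj} G.~Bj\"orck, \emph{Linear partial differential operators and generalized distributions}, Ark. Mat. \textbf{6} (1966), 351--407.

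\bibitem{BJO} C.~Boiti, D.~Jornet, A.~Oliaro, \emph{About the nuclearity of $\Sch_{(M_p)}$ and $\Sch_\omega$}, arXiv:1902.09187.

\bibitem{BJOS} C.~Boiti, D.~Jornet, A.~Oliaro, G.~Schindl, \emph{Nuclearity of rapidly decreasing ultradifferentiable functions and time-frequency analysis}, arXiv:1906.05171.

\bibitem{CKL} S.-Y.~Chung, D.~Kim, S.~Lee, \emph{Characterization for Beurling-Bj\"orck space and Schwartz space}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3229--3234.

\bibitem{DNV1} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{Characterization of nuclearity for Beurling-Bj\"orck spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 5171--5180.

\bibitem{DNV2} A.~Debrouwere, L.~Neyt, J.~Vindas, \emph{The nuclearity of Gelfand-Shilov spaces and kernel theorems}, arXiv:1910.09944.

\bibitem{GS} I.~M.~Gel'fand, G.~E.~Shilov, \emph{Generalized functions}, Vols.~2 and~3, Academic Press, New York, 1968 and 1967.

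\bibitem{GV} I.~M.~Gel'fand, N.~Ya.~Vilenkin, \emph{Generalized functions}, Vol.~4, Academic Press, New York, 1964.

\bibitem{K} H.~Komatsu, \emph{Ultradistributions I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 25--105.

\bibitem{Kr} K.~Kruse, \emph{On the nuclearity of weighted spaces of smooth functions}, arXiv:1809.06457.

\bibitem{L} M.~Langenbruch, \emph{Hermite functions and weighted spaces of generalized functions}, Manuscripta Math. \textbf{119} (2006), 269--285.

\bibitem{Na} M.~Nakamura, \emph{Note on the nuclearity of some function spaces.~I}, Proc. Japan Acad. \textbf{44} (1968), no.~2.

\bibitem{NV} L.~Neyt, J.~Vindas, \emph{Kernel theorems for Beurling-Bj\"orck type spaces}, arXiv:2203.16696.

\bibitem{P} H.-J.~Petzsche, \emph{Die Nuklearit\"at der Ultradistributionsr\"aume und der Satz vom Kern~I}, Manuscripta Math. \textbf{24} (1978), 133--171.

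\bibitem{Pi} A.~Pietsch, \emph{Nuclear locally convex spaces}, Springer, Berlin, 1972.

\end{thebibliography}

\end{document}
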